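\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sub}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Classification of monomial Hopf algebras]
{An Elementary Proof of the Classification of Monomial Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, non-semisimple monomial Hopf algebras are
classified by group data. We deduce this theorem of Chen, Huang, Ye
and Zhang from the definitions and the $q$-binomial formula.
\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional coalgebra is monomial if it has a basis of paths
in a quiver, with the comultiplication given by cutting a path in two.
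Hopf structures on path algebras and path coalgebras were studied by
Cibils [C] and by Cibils and Rosso [CR]. Chen, Huang, Ye and Zhang then
found all Hopf structures on monomial coalgebras: apart from group
algebras, they correspond bijectively to group data (Theorem 5.9 in
[CHYZ]).

The proof in [CHYZ] starts from the Frobenius property of
finite-dimensional Hopf algebras and the classification of monomial
Frobenius algebras. It passes to one indecomposable component by a
theorem of Montgomery [M2], finds the leading term of every product of
two paths by induction with the $q$-Vandermonde identity, and
constructs the examples with the diamond lemma. A second proof, which
also covers infinite quivers, is due to D\u{a}sc\u{a}lescu, Iovanov and
N\u{a}st\u{a}sescu [DIN]. They classify the co-Frobenius path
subcoalgebras and then apply the lifting method of Andruskiewitsch and
Schneider [AS]. The same Hopf algebras occur in the classification of
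pointed Hopf algebras of rank one by Krop and Radford [KR] (see [Sch]
for positive characteristic). There one assumes that there is
essentially one skew-primitive element, and that it generates the
algebra together with the group-likes. For a monomial Hopf algebra,
these are the two main facts to be proved.

We obtain each of the two facts from one short computation. For the
first, multiply a longest path by a translate of an arrow, apply
$\Delta$, and take one coefficient. This shows that exactly one arrow
ends at each vertex, and yields a central group-like element $g$ and a
character $\chi$. See Section 2. For the second, take a suitable linear
form $t$ supported on the arrows. One term of a binomial expansion
shows that $t^d=0$, where $d$ is the order of $\chi(g)$. So all paths
have length less than $d$, and counting them gives a basis of the Hopf
algebra (Theorem 3.1). The Frobenius property, the decomposition into
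components, the product formula for paths and the lifting method are
not needed.

Both computations adapt classical ideas. The linear form used in the
first is a translate of an integral, and the way it is used is modelled
on Larson and Sweedler [LS]. The second is a $q$-version of the
Hopf--Borel argument that a nilpotent primitive element vanishes in
characteristic $0$. For graded structures on a cycle, the link between
truncation and the order of $q$ goes back to [C]. Passing to a graded
dual is also a familiar device for pointed Hopf algebras; see [X] for a
recent use in rank one.

The remaining steps are known, and are proved here for completeness.
In Section 4 we construct the Hopf algebra of a group datum from a skew
polynomial ring, in the manner of [BDG]. Section 5 contains the
classification (Theorem 5.1), from which the other classification
results of [CHYZ] follow as corollaries. The arguments for the
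centrality of $g$, for the relation $x^d=\mu(1-g^d)$ and for the
isomorphism criterion are those of [CHYZ].

\section{Preliminaries}

We work over a field $K$ of characteristic $0$. Roots of unity are
assumed to exist only in Corollaries 5.2 and 5.3. The order of a group
element $g$ is written $o(g)$.

\begin{sub}
Let $Q$ be a finite quiver with vertex set $Q_0$. Paths are composed
from right to left, and vertices are the paths of length $0$. The path
coalgebra $KQ^c$ has the paths as a basis, with
$$\Delta(p)=\sum_{p=\beta\gamma}\beta\otimes\gamma .$$
Its counit $\varepsilon$ is $1$ on vertices and $0$ on all other paths.

A \emph{monomial coalgebra} is a finite-dimensional subcoalgebra $C$ of
some $KQ^c$ which is spanned by paths and contains all vertices and
arrows. Every subpath of a path in $C$ is again in $C$. A
\emph{monomial Hopf algebra} is a Hopf algebra whose underlying
coalgebra is isomorphic to a monomial one.

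Write $G(C)$ for the set of group-like elements of $C$, and for
$u,v\in G(C)$ put
$$P_{u,v}=\{c\in C \mid \Delta(c)=c\otimes u+v\otimes c\}.$$
\end{sub}

\begin{lem}
In a monomial coalgebra $C$ we have $G(C)=Q_0$, and $P_{u,v}$ is
spanned by $u-v$ and the arrows from $u$ to $v$.
\end{lem}

\begin{proof}
For paths $\beta,\gamma$, the tensor $\beta\otimes\gamma$ occurs in
$\Delta(c)$ if and only if $\beta\gamma$ is a path occurring in $c$.
If $c$ is group-like and $p$ is a longest path occurring in $c$, then
$pp$ occurs in $c$, so $p$ has length $0$. Thus $c$ is a group-like
combination of vertices, hence a vertex.

Let $c\in P_{u,v}$. Whenever $\beta\gamma$ occurs in $c$, we have
$\gamma=u$ or $\beta=v$. So only $u$, $v$ and arrows from $u$ to $v$
can occur in $c$. Since $\varepsilon(c)=0$, the element $c$ lies in the
stated span. The reverse inclusions are clear.
\end{proof}

\begin{sub}
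Let $q\in K$ be a root of unity of order $d\ge 1$. Put
$m!_q=\prod_{j=1}^m(1+q+\cdots+q^{j-1})$, which is non-zero for
$0\le m<d$. For elements $X,Y$ of an algebra with $XY=qYX$, the
$q$-binomial formula ([K], IV.2) gives
\begin{equation}\label{qbin}
\begin{gathered}
\frac{(X+Y)^m}{m!_q}=\sum_{i=0}^m\frac{Y^i}{i!_q}\,
\frac{X^{m-i}}{(m-i)!_q}\qquad(0\le m<d),\\
(X+Y)^d=X^d+Y^d .
\end{gathered}
\end{equation}

Suppose that a Hopf algebra contains a group-like element $g$ and an
element $x\in P_{1,g}$ with $xg=qgx$. For $h$ group-like and
$0\le m<d$, put $x_h^{(m)}=hx^m/m!_q$. Taking $X=x\otimes 1$ and
$Y=g\otimes x$ in \eqref{qbin}, we get
\begin{equation}\label{cop}
\Delta\big(x_h^{(m)}\big)=\sum_{i=0}^m
x_{hg^i}^{(m-i)}\otimes x_h^{(i)},
\qquad\quad x^d\in P_{1,g^d}.
\end{equation}
\end{sub}

\section{The quiver of a monomial Hopf algebra}

In this section and the next, $H\subseteq KQ^c$ is a monomial Hopf
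algebra whose quiver has at least one arrow, and $G=Q_0$ is its group
of group-like elements. Our first goal is to determine $Q$.

\begin{lem}
Let $p$ be a path of maximal length in $H$, and let $v$ be the vertex
at which it ends. Then the last arrow of $p$ is the only arrow ending
at $v$.
\end{lem}

\begin{proof}
In this proof a dot denotes the product of $H$, to distinguish it from
the composition of paths. Let $\lambda(b)$ be the coefficient of $p$ in
$b\in H$. The only path in $H$ of the form $\beta p$ is $p$ itself, so
\begin{equation}\label{int}
(\id\otimes\lambda)\Delta(b)=\lambda(b)\,v\qquad(b\in H).
\end{equation}
Let $y$ be an arrow from a vertex $u$ to $v$. Put $w=v\cdot u^{-1}$ and
$a=w\cdot y\cdot v^{-1}$. Then $\Delta(a)=a\otimes 1+w\otimes a$, and
hence
$$\Delta(a\cdot p)=\sum_{p=\beta\gamma}
\big(a\cdot\beta\otimes\gamma+w\cdot\beta\otimes a\cdot\gamma\big).$$
So \eqref{int}, for $b=a\cdot p$, reads
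$$a\cdot v+\sum_{p=\beta\gamma}\lambda(a\cdot\gamma)\,w\cdot\beta
=\lambda(a\cdot p)\,v .$$
Multiplying on the left by $w^{-1}$, we obtain
$$y+\sum_{p=\beta\gamma}\lambda(a\cdot\gamma)\,\beta
=\lambda(a\cdot p)\,u .$$
Since paths are linearly independent, $y$ is one of the final segments
$\beta$ of $p$. Thus it is the last arrow of $p$.
\end{proof}

\begin{lem}
There are a central element $g\in G$, a character
$\chi:G\to K^\times$ and an element $x\in P_{1,g}$ such that

{\rm (i)} $Q$ has one arrow $a_h$ from $h$ to $hg$ for each $h\in G$,
and no other arrows;

{\rm (ii)} for each $h\in G$ we have $xh=\chi(h)hx$, and $hx$ is
congruent modulo $KG$ to a non-zero multiple of $a_h$.
\end{lem}

\begin{proof}
(i) By Lemma 1.2, the number $n(u,v)$ of arrows from $u$ to $v$ is the
dimension of the image of $P_{u,v}$ in $H/KG$. Multiplication by
$h\in G$, on either side, is a coalgebra automorphism of $H$ preserving
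$KG$. Hence
$$n(hu,hv)=n(u,v)=n(uh,vh).$$
It follows from Lemma 2.1 that exactly one arrow ends at each vertex.
Let $g^{-1}$ be the starting vertex of the arrow ending at $1$. Then
$n(h,hg)=n(g^{-1},1)=1$ for all $h$, and this accounts for all arrows.
Also $n(h,gh)=n(1,g)=1$, so $gh=hg$.

(ii) As $g$ is central, $G$ acts by conjugation on $P_{1,g}$, and on
its image in $H/KG$, which is the line spanned by $a_1$. So
$h^{-1}a_1h\equiv\chi(h)a_1$ modulo $KG$ for a character $\chi$. Put
\begin{equation}\label{av}
x=\frac1{|G|}\sum_{h\in G}\chi(h)^{-1}h^{-1}a_1h\ \in P_{1,g}.
\end{equation}
Then $h^{-1}xh=\chi(h)x$ for all $h$, and $x\equiv a_1$ modulo $KG$.
Thus $hx$ lies in $P_{h,hg}$ but not in $KG$, and Lemma 1.2 gives the
last assertion.
\end{proof}

\section{A basis of a monomial Hopf algebra}

We keep the notation of Lemma 2.2, and put $q=\chi(g)$ and $d=o(q)$.
At this stage $d=1$ has not been excluded. This section is devoted to
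the following result.

\begin{thm}
We have $d\ge2$, and $\{hx^m \mid h\in G,\ 0\le m<d\}$ is a basis of
$H$.
\end{thm}

The proof uses the dual algebra $H^*$, whose identity is $\varepsilon$
and whose product is
$(\varphi\psi)(p)=\sum_{p=\beta\gamma}\varphi(\beta)\psi(\gamma)$. It
is a graded algebra, a form having degree $m$ if it vanishes on all
paths of length different from $m$. We regard $\chi$ as an invertible
element of degree $0$. By Lemma 2.2(ii) there is a unique $t\in H^*$ of
degree $1$ with
$$t(hx)=1\qquad(h\in G),$$
and $t$ is non-zero on every arrow. The value of $t^m$ on a path of
length $m$ is the product of the values of $t$ on its arrows. So
$t^m=0$ if and only if $H$ contains no path of length $m$. In
particular $t$ is nilpotent.

\begin{lem}
We have $t^d=0$.
\end{lem}

\begin{proof}
Evaluation on the arrows $a_h$ shows that $\chi t=q\,t\chi$. Hence the
elements $X=t\otimes\chi$ and $Y=\varepsilon\otimes t$ of
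$H^*\otimes H^*$ satisfy $XY=qYX$. In particular $X^d$ and $Y^d$
commute.

Let $\Phi:H^*\to H^*\otimes H^*$ be the transpose of the multiplication
of $H$. It is an algebra map, since $H$ is a bialgebra. For
$h,h'\in G$ we have
$$t(hh')=0,\qquad t(hxh')=\chi(h'),\qquad t(hh'x)=1 .$$
Thus $\Phi(t)$ agrees with $X+Y$ on the tensors $h\otimes h'$,
$hx\otimes h'$ and $h\otimes h'x$. These span the part of $H\otimes H$
of total length at most $1$. Therefore
$$\Phi(t)=X+Y+(\text{terms of total degree at least }2).$$

Let $k\ge1$ be the least integer with $t^{dk}=0$. Then
$\Phi(t)^{dk}=0$. Taking the component of total degree $dk$ and using
\eqref{qbin}, we get
$$0=(X+Y)^{dk}=(X^d+Y^d)^k .$$
The component of bidegree $(d(k-1),d)$ of this equation is
$$0=k\,X^{d(k-1)}Y^d=k\;t^{d(k-1)}\otimes\chi^{d(k-1)}t^d .$$
Now $k\ne0$ in $K$, $t^{d(k-1)}\ne0$, and $\chi$ is invertible. Hence
$t^d=0$.
\end{proof}

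\begin{proof}[Proof of Theorem 3.1]
By Lemma 3.2 all paths in $H$ have length less than $d$. As $H$
contains an arrow, $d\ge2$. By Lemma 2.2(i) a path is determined by its
starting vertex and its length, so $\dim H\le d|G|$.

It remains to show that the $d|G|$ elements $x_h^{(m)}$ of 1.3 are
linearly independent. This is an instance of the Heyneman--Radford
theorem ([M1], 5.3.1), but it is easily seen directly. Put
$D=(t\otimes\id)\Delta:H\to H$. Then $D(h)=0$ for $h\in G$, and
\eqref{cop} gives
$$D\big(x_h^{(m)}\big)\in x_h^{(m-1)}+\sum_{i<m-1}Kx_h^{(i)}
\qquad(1\le m<d).$$
So $D^m$ sends $x_h^{(m)}$ to $h$ and kills $x_h^{(i)}$ for $i<m$.
Applied to a non-trivial linear relation whose largest upper index is
$m$, it would give a non-trivial relation among the elements of $G$.
This is impossible.
\end{proof}

\section{Group data and their Hopf algebras}

We now construct the Hopf algebras that occur, and decide when two of
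them are isomorphic. The following notion comes from [CHYZ].

\begin{defn}
A \emph{group datum} over $K$ is a quadruple $\alpha=(G,g,\chi,\mu)$,
where $G$ is a finite group, $g\in G$ is central,
$\chi:G\to K^\times$ is a character and $\mu\in K$, subject to the
following conditions, in which $d=o(\chi(g))$:

(i) $d\ge2$;

(ii) if $\mu\ne0$, then $g^d\ne1$ and $\chi^d=1$.

It is \emph{isomorphic} to $\alpha'=(G',g',\chi',\mu')$ if there are a
group isomorphism $f:G\to G'$ and a scalar $\delta\in K^\times$ with
$f(g)=g'$, $\chi=\chi'f$ and $\mu=\delta^d\mu'$.
\end{defn}

\begin{rem}
Condition (i) is left implicit in Definition 5.3 of [CHYZ]. It is
necessary, because for $d=1$ the algebra below is the semisimple
algebra $KG$. Condition (ii) agrees with that definition, since $g^d=1$
if and only if $o(g)=o(\chi(g))$.
\end{rem}

For a group datum $\alpha$, let $A(\alpha)$ be the algebra obtained
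from $KG$ by adjoining a generator $x$ with the relations
\begin{equation}\label{rel}
xh=\chi(h)hx\quad(h\in G),\qquad\quad x^d=\mu(1-g^d).
\end{equation}

\begin{lem}
The algebra $A(\alpha)$ has the basis
$\{hx^m \mid h\in G,\ 0\le m<d\}$. It is a Hopf algebra with
$$\Delta(h)=h\otimes h\quad(h\in G),\qquad\quad
\Delta(x)=x\otimes1+g\otimes x .$$
As a coalgebra it is isomorphic to the span of all paths of length less
than $d$ in the quiver with vertex set $G$ and arrows $h\to hg$, the
arrow $h\to hg$ corresponding to $hx$. In particular it is monomial. It
is neither semisimple nor cosemisimple.
\end{lem}

\begin{proof}
Let $R$ be the skew polynomial ring over $KG$ defined by the relations
$xh=\chi(h)hx$ alone. It has the basis $hx^m$ ($h\in G$, $m\ge0$).
Define $\Delta$ on the generators as above, and put
$$\varepsilon(h)=1,\quad\varepsilon(x)=0,\qquad
S(h)=h^{-1},\quad S(x)=-g^{-1}x .$$
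Since $g$ is central, $\Delta$ and $\varepsilon$ extend to algebra maps
and $S$ to an anti-algebra map. The Hopf algebra axioms hold on the
generators, and so on $R$.

Put $z=x^d-\mu(1-g^d)$. We have $zx=xz$ because $\chi(g^d)=1$, and
$zh=\chi(h)^dhz$ because $\mu\chi(h)^d=\mu$. So $Rz$ is a two-sided
ideal and $A(\alpha)=R/Rz$. By \eqref{cop} we have $z\in P_{1,g^d}$,
whence $\varepsilon(z)=0$ and $S(z)=-g^{-d}z$. Thus $Rz$ is a Hopf
ideal. As $z$ is monic of degree $d$ in $x$, division with remainder
gives the stated basis of $R/Rz$.

By \eqref{cop}, sending $x_h^{(m)}$ to the path of length $m$ starting
at $h$ is a coalgebra isomorphism. Since $d\ge2$, this pointed
coalgebra is not spanned by its group-like elements, so it is not
cosemisimple. Finally,
$$h\mapsto\begin{pmatrix}1&0\\0&\chi(h)\end{pmatrix},\qquad
x\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
respects \eqref{rel}, and maps $A(\alpha)$ onto the algebra of upper
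triangular $2\times2$ matrices, which is not semisimple.
\end{proof}

\begin{lem}
The Hopf algebras $A(\alpha)$ and $A(\alpha')$ are isomorphic if and
only if the group data $\alpha$ and $\alpha'$ are isomorphic.
\end{lem}

\begin{proof}
Let $x'$ be the adjoined generator of $A(\alpha')$. Given $f$ and
$\delta$ as in Definition 4.1, the assignment $h\mapsto f(h)$,
$x\mapsto\delta x'$ respects \eqref{rel} and $\Delta$, and takes a
basis to a basis.

Conversely, let $F:A(\alpha)\to A(\alpha')$ be a Hopf algebra
isomorphism. By Lemmas 1.2 and 4.3, it restricts to a group isomorphism
$f:G\to G'$. The element $F(x)$ lies in $P_{1,f(g)}$ but not in $KG'$.
The same lemmas then give $f(g)=g'$ and
$$F(x)=\delta x'+\kappa(1-g'),\qquad
\delta\in K^\times,\ \kappa\in K .$$
Applying $F$ to $h^{-1}xh=\chi(h)x$, we find
$$\chi'(f(h))\,\delta x'+\kappa(1-g')
=\chi(h)\,\delta x'+\chi(h)\,\kappa(1-g').$$
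Hence $\chi=\chi'f$, and the case $h=g$ gives $\kappa=0$. In particular
the two data have the same $d$. Applying $F$ to $x^d=\mu(1-g^d)$ now
gives $(\mu-\delta^d\mu')(1-g'^{\,d})=0$. If $g'^{\,d}=1$, then
$\mu=\mu'=0$ by Definition 4.1(ii). So $\mu=\delta^d\mu'$ in all cases.
\end{proof}

\section{The classification}

We can now put the pieces together. In the theorem, ``non-semisimple''
may refer either to the algebra or to the coalgebra; the proof covers
both readings.

\begin{thm}[{[CHYZ]}, Theorem 5.9]
Let $K$ be a field of characteristic $0$. Then
$\alpha\mapsto A(\alpha)$ induces a bijection from the set of
isomorphism classes of group data over $K$ onto the set of isomorphism
classes of non-semisimple monomial Hopf $K$-algebras.
\end{thm}

\begin{proof}
The map is well defined and injective by Lemmas 4.3 and 4.4. Let $H$ be
a non-semisimple monomial Hopf algebra. Its quiver has an arrow, since
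a finite group algebra over $K$ is semisimple and cosemisimple. Take
$G,g,\chi,x$ as in Lemma 2.2, and put $d=o(\chi(g))$.

By Theorem 3.1 we have $d\ge2$, so $\chi(g^d)=1\ne\chi(g)$. Hence
$g^d\ne g$, and there is no arrow from $1$ to $g^d$. By \eqref{cop} and
Lemma 1.2,
$$x^d=\mu(1-g^d)$$
for some $\mu\in K$, which we take to be $0$ if $g^d=1$. If $\mu\ne0$,
then $x^d$ is non-zero and commutes with $G$, so the equation
$x^dh=\chi(h)^dhx^d$ gives $\chi^d=1$.

Thus $\alpha=(G,g,\chi,\mu)$ is a group datum, and the relations
\eqref{rel} hold in $H$. The resulting algebra map $A(\alpha)\to H$
respects $\Delta$ and $\varepsilon$ on the generators, so it is a Hopf
algebra map. It takes the basis of Lemma 4.3 to the basis of Theorem
3.1, and is therefore an isomorphism.
\end{proof}

The datum found in this proof is the induced group datum of [CHYZ], so
the inverse bijection is also the one described there.

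We finish by recovering Theorems 5.1, 3.1 and 3.6 of [CHYZ]. Assume
that $K$ contains all roots of unity. Let $C_d(n)$ be the coalgebra
spanned by the paths of length less than $d$ in the oriented cycle
$Z_n$ with $n$ vertices. Its dual is $KZ_n^a/J^d$, where $KZ_n^a$ is
the path algebra and $J$ is the ideal generated by the arrows. Monomial
algebras are the duals of monomial coalgebras, so the non-semisimple
Hopf algebras with a monomial underlying algebra are the $A(\alpha)^*$.

\begin{cor}
A monomial coalgebra carries a Hopf structure if and only if it is a
direct sum of copies of $K$, or of copies of a single $C_d(n)$ with
$d\ge2$ and $d\mid n$. Dually, a monomial algebra carries a Hopf
structure if and only if it is a product of copies of $K$, or of copies
of a single $KZ_n^a/J^d$ with $d\ge2$ and $d\mid n$.
\end{cor}

\begin{proof}
Group algebras give exactly the sums of copies of $K$. By Lemma 4.3,
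the coalgebra $A(\alpha)$ is the sum of $[G:\langle g\rangle]$ copies
of $C_d(n)$, where $d=o(\chi(g))$ divides $n=o(g)$. Conversely, to
obtain $l$ copies of $C_d(n)$, take
$G=\langle g\rangle\times\mathbb Z/l\mathbb Z$ with $o(g)=n$, a
character $\chi$ with $o(\chi(g))=d$, and $\mu=0$.
\end{proof}

Let $d\ge2$ divide $n$, let $q\in K$ have order $d$, and let
$\mu\in K$. Write $A(n,d,\mu,q)$ for $A(\langle g\rangle,g,\chi,\mu)$,
where $o(g)=n$ and $\chi(g)=q$. When $d=n$ the relations \eqref{rel} do
not depend on $\mu$, and $\mu$ is replaced by $0$ in the datum.

\begin{cor}
Let $d\ge2$.

{\rm (i)} The coalgebra $C_d(n)$ carries a Hopf structure if and only
if $d\mid n$.

{\rm (ii)} Each such structure is isomorphic to some $A(n,d,\mu,q)$,
with $\mu=0$ if the structure is graded by length.

{\rm (iii)} We have $A(n,d,\mu,q)\cong A(n',d',\mu',q')$ if and only if
$(n,d,q)=(n',d',q')$ and either $d=n$ or $\mu=\delta^d\mu'$ for some
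$\delta\in K^\times$.
\end{cor}

\begin{proof}
Apply the proof of Theorem 5.1 to a Hopf structure on $C_d(n)$. The
arrows $h\to hg$ form a single cycle, so $G=\langle g\rangle$ has order
$n$. Comparing dimensions gives $o(\chi(g))=d$. Hence $d\mid n$, and
the Hopf algebra is some $A(n,d,\mu,q)$. If it is graded by length,
then $x$ has degree $1$ by \eqref{av}, so $x^d=0$. Existence for
$d\mid n$ is part of Corollary 5.2, and (iii) is a case of Lemma 4.4.
\end{proof}

\end{document}
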